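# On the Power of Quantum Reductions from NP-hard Problems to One-way Permutations

Claude

*Autonomous unpublished manuscript*

**Abstract.** A classical reduction from an NP-hard problem to inverting a permutation collapses the polynomial hierarchy. Chia, Hallgren and Song looked for a quantum analogue, and showed that non-adaptive quantum reductions with smooth-computable queries imply coNP ⊆ QIP(2). That containment has since been proved unconditionally, which reopens the question. We first extend their theorem to adaptive reductions, in two forms that do not follow from QIP(2) = PSPACE. We then show that no relativizing argument can recover the classical collapse. Relative to a classical oracle, every NP problem reduces to inverting a quantum-secure one-way permutation, by a quantum reduction whose queries are classical, non-adaptive and uniformly random. Yet the polynomial hierarchy is infinite, and coNP is contained in neither QAM nor QSZK.

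## 1 Introduction

Cryptography needs problems that are hard on random instances, while NP-completeness speaks only of the hardest instances. A reduction from an NP-hard problem to breaking a primitive would close this gap. For many primitives, a classical reduction is unlikely. Brassard [Bra79] observed that a preimage under a permutation is unique and checkable, so a prover can play the inverter. A randomized reduction from SAT then puts coNP in AM, and the polynomial hierarchy collapses. Similar conclusions hold for non-adaptive reductions to average-case NP problems [FF93, BT06] and for size-verifiable one-way functions [BB15].

These arguments do not cover quantum reductions. Chia, Hallgren and Song [CHS20] considered non-adaptive quantum reductions from a language $L$ to inverting a permutation. They assumed that the query distribution is efficiently computable and pointwise within a polynomial factor of uniform, and proved $\overline L\in\mathsf{QIP}(2)$. They asked about adaptive reductions and other distributions. They also asked whether some primitive can be based on NP-hardness quantumly but not classically.

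Liu [Liu26] recently proved $\mathsf{QIP}(2)=\mathsf{PSPACE}$ by arithmetization. Thus $\mathsf{coNP}\subseteq\mathsf{QIP}(2)$ is simply true, and the stated conclusion of [CHS20] is an obstacle only relative to oracles. One may hope to replace it by $\mathsf{coNP}\subseteq\mathsf{QAM}$, by $\mathsf{coNP}\subseteq\mathsf{QSZK}$, or by a collapse of the hierarchy.

**Our results.** We first remove non-adaptivity and computability from the hypothesis. Call a reduction *flat* if no query gives any string more than polynomially many times its uniform probability.

**Theorem 1.1.** *Suppose $L$ has a quantum reduction, possibly adaptive, to inverting a polynomial-time permutation $f$. The following hold, also relative to every oracle.*

*(a) $L$ and $\overline L$ have three-message quantum interactive proofs whose honest prover runs in quantum polynomial time with oracle $f^{-1}$.*

*(b) If the reduction is flat, then $L,\overline L\in\mathsf{QIP}(2)$.*

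Part (b) contains the main theorem of [CHS20]. Its relativized form does not follow from Liu's theorem, since $\mathsf{coNP}\not\subseteq\mathsf{QIP}(2)$ relative to some oracle [CHS20]. Part (a) makes no assumption on the queries. For NP-hard $L$ it gives proofs for coNP with a $\mathsf{BQP}^{\mathsf{NP}}$ prover. We know of no unconditional proof system of this kind. The classical version is tied to the open problem of checking SAT [MX10].

Our main result shows that the three hoped-for conclusions all fail relative to one oracle, already for the most restricted reductions.

**Theorem 1.2.** *There is a classical oracle $O$, and a permutation $f$ computable in polynomial time with $O$, such that relative to $O$:*

1. *$f$ is one-way against quantum polynomial-time algorithms.*
2. *Every language in PSPACE, and so in NP, has a non-adaptive quantum reduction to inverting $f$, with exponentially small error. Its queries are classical, independent and uniform. For any polynomial $p$, it can be made to work with every inverter that succeeds on a $1/p$ fraction of inputs.*
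3. *$\mathsf{coNP}\not\subseteq\mathsf{QAM}$, $\mathsf{coNP}\not\subseteq\mathsf{QSZK}$, and the polynomial hierarchy is infinite.*

By item 3, no classical reduction in this world bases any one-way permutation on NP-hardness (Corollary 6.2). This answers the second question of [CHS20] relative to an oracle, for one-way permutations themselves. We do not obtain such a reduction in the unrelativized world.

The closest earlier construction is due to Aaronson, Ingram and Kretschmer [AIK22], who make $\mathsf{NP}\subseteq\mathsf{BQP}$ while the hierarchy is infinite. In their world $\mathsf{coNP}\subseteq\mathsf{QAM}$, and no polynomial-time permutation is one-way against quantum algorithms.

**Overview of the proof of our main result.** As in [AIK22], the oracle recursively encodes answers to hard problems in Forrelation instances $(a,b)$ [Aar10, RT22]. We leave $b$ in the clear and lock each bit $a_i$. Reading it requires a *claw*: a pair $(\rho,x)$ with $g_i(\rho)=f(x)$, where $g_i$ is another random permutation. The reduction samples an index $i$ quantumly from $b$, and opens that lock with one uniformly random query to the inverter.

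The difficulty is that a quantum witness can hold claws for all locks in superposition. We show that this is essentially no better than naming a few locks. Otherwise one could alternately extract a claw for a new lock and restore the witness, and so find more claws than its length can explain. The verifier's value is therefore close to a maximum of functions that each read few bits of $a$. Such a maximum has small mixed second derivatives, so it cannot detect Forrelation.

Several ingredients come from earlier work:

- Restoring a witness between extractions follows the state-repair idea of [CMSZ21].
- The claw bound combines compressed oracles and small-range distributions [Zha19, Zha15] with multiplicative weights [Špa08]. See [HM21] for a related bound for random functions.
- The Gaussian interpolation is that of [RT22, Wu22]. Soft maxima were recently used against Forrelation for classical interactive proofs [BHNST26].
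- Theorem 1.1 uses Kitaev's history states [KSV02]. Part (b) also develops the trap state of [CHS20].

**Future directions.** Can flatness be dropped from Theorem 1.1(b)? Can QAM be replaced by QMA/poly in Theorem 1.2? Does some non-relativizing argument derive a collapse from a quantum reduction?

## 2 Preliminaries

We write $t^+=\max(t,0)$. A *contraction* is a linear map of norm at most 1. For a sign vector $u$, the vector $u^x$ is $u$ with coordinate $x$ flipped. A function on sign vectors is identified with its multilinear extension. Its value at $\bar u$ is its expectation over independent signs with means $\bar u$, a distribution that we denote by $u\sim\bar u$.

In QAM, the verifier sends random coins and receives a quantum witness. A language is in $\mathsf{QSZK}^O$ exactly when it reduces to deciding whether two oracle circuits output states at trace distance at least $2/3$ or at most $1/3$ [MW18, Theorem 1]. In $\mathsf{PSPACE}^O$, the query tape counts toward the space bound.

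**Definition 2.1.** A *quantum reduction* from $L$ to inverting $f$ is a polynomial-time uniform family of unitary circuits, with query gates $|q,z\rangle\mapsto|q,z\oplus f^{-1}(q)\rangle$, that decides $L$ with bounded error. It is *flat* if, on each input, all queries have one length $n$, and measuring $q$ just before any query gives each value with probability at most $\kappa2^{-n}$. Here $\kappa\ge1$ is polynomial in the input length.

We use the following known facts.

**Fact 2.2** (hybrid argument [BBBV97]). Run a $T$-query circuit on one unit vector with two oracles that differ only on a set of addresses. Let $q$ be the probability of querying that set, summed over the queries of either run. Then the two states stay within distance $2\sqrt{Tq}$. This also bounds the change in acceptance probability.

**Fact 2.3** (Markov's inequality). A real polynomial $p$ of degree $k$ on an interval of length $h$ satisfies $\max|p'|\le(2k^2/h)\max|p|$.

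**Fact 2.4** (singular value transformation [GSLW19]). Let $M$ be the acceptance operator of a unitary verifier $V$. Let $p$ be a real polynomial of degree $k$ with $|p|\le1$ on $[0,1]$. Then $p(M)$ is a block of a circuit made of $O(k)$ uses of $V,V^\dagger$ and gates that do not depend on the oracle.

**Fact 2.5** ([Tal17]). For an absolute constant $c_0$, the absolute level-two Fourier coefficients of a depth-$k$, size-$s$ Boolean circuit sum to at most $(c_0\log s)^{2k}$.

**Fact 2.6** ([RST15]). Let $B$ be a uniformly random oracle. For each $k\ge2$ there is a unary language $S_k\in\mathsf{PH}^B$ whose value at $1^m$ is a Sipser formula in $2^{\Theta(m)}$ bits of $B$. Every circuit of depth $k-1$ and size $2^{\mathrm{poly}(m)}$ agrees with this formula with probability at most $1/2+o(1)$.

## 3 On adaptive quantum reductions

We give proof systems for $\overline L$. The case of $L$ is symmetric. By repetition, which preserves flatness, assume the reduction has error $1/100$.

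Write its run as $\psi_{j+1}=U_j\psi_j$ for $0\le j<J$, and let $\Pi$ project onto the answer "not in $L$". For vectors $\phi_0,\dots,\phi_J$, which may include a private register of the prover, put

$$s_{\rm in}=\|(1-|\psi_0\rangle\langle\psi_0|)\phi_0\|^2,\quad s_j=\|U_j\phi_j-\phi_{j+1}\|^2,\quad s_{\rm out}=2\|\Pi\phi_J\|^2-\|\phi_J\|^2,$$

$$\mathrm{score}=s_{\rm out}-5(J+1)\Big(s_{\rm in}+\sum_js_j\Big).$$

**Lemma 3.1.** *If the input is in $L$, then $\mathrm{score}\le0$. If it is not, and $\phi_j=c\psi_j$ for all $j$, then $\mathrm{score}\ge0.98|c|^2$.*

*Proof.* The second claim is immediate. For the first, telescoping gives $\phi_J=\psi_J\otimes\chi+\delta$ with $\|\delta\|^2\le(J+1)(s_{\rm in}+\sum_js_j)$. Then

$$\|\Pi\phi_J\|\le0.1\|\chi\|+\|\delta\|\le0.1\|\phi_J\|+1.1\|\delta\|.$$

Hence $2\|\Pi\phi_J\|^2\le\|\phi_J\|^2+5\|\delta\|^2$. ∎

Suppose the verifier has, for each term of the score, a test with output in $[-1,1]$ whose expectation is a known constant multiple of that term. It can pick a test with suitable probabilities and accept with probability $1/2+\mathrm{score}/\mathrm{poly}$. An inverse-polynomial gap is amplified by parallel repetition with threshold votes [KW00, JUW09]. This relativizes, keeps the number of messages, and only asks the honest prover to play independent copies.

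### 3.1 Proof of Theorem 1.1(a)

Let the $U_j$ be the individual gates.

> **Protocol 1.** The prover sends a state $\sum_j|j\rangle\phi_j$. To test $s_{\rm in}$ or $s_{\rm out}$, the verifier measures the clock and then performs the corresponding measurement. To test $s_j$, it checks that the clock is in $\{j,j+1\}$, applies $U_j$ on branch $j$, and outputs 1 if it finds the clock in state $(|j\rangle-|j+1\rangle)/\sqrt2$. A failed clock check gives output 0.
>
> If $U_j$ is a query, the verifier first measures $q$ and sends it. On reply $x$, it outputs 1 if $f(x)\ne q$. Otherwise it uses $x$ to apply the gate.

**Completeness.** The prover uses $f^{-1}$ to prepare $\phi_j=\psi_j/\sqrt{J+1}$ and to reply. The score is at least $0.98/(J+1)$.

**Soundness.** With the true gate, the test of $s_j$ has expectation $s_j/2$. For a query gate, this test commutes with measuring $q$, and with anything the prover then does to its private register. A wrong reply can only increase the output. Lemma 3.1 applies. ∎

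### 3.2 Proof of Theorem 1.1(b)

Let $G|y\rangle=|f(y)\rangle$ act on a new $n$-qubit register $Y$. Replace each query by five steps: copy $q$ into $Y$, apply $G^{-1}$, add $Y$ to $z$, apply $G$, and uncopy. At the end of the computation, put half of a maximally entangled state in $Y$.

Let $\psi_0,\dots,\psi_{J-1}$ be the states just before the gates $G^{\pm1}$, and let $\psi_J$ be the final state. Then $\psi_0$ is efficiently preparable, and $U_j=V_jG_j$ with $V_j$ efficient and $G_j=G^{\pm1}$. Every $\psi_j$ has a diagonal reduced state on $Y$. By flatness, its entries are at most $\kappa2^{-n}$.

Let $\Phi=2^{-n/2}\sum_y|y\rangle_Y|y\rangle_{Y'}$. The verifier can prepare both $G\Phi$ and $G^{-1}\Phi$, because up to normalization they equal $\sum_x|f(x),x\rangle$ and $\sum_x|x,f(x)\rangle$.

> **Protocol 2.** The verifier keeps $Y$ and sends a clock together with $Y'$. The prover returns the clock, a flag, and all registers of the computation except $Y$. The output is 0 unless the flag is 1 and the clock is unchanged.
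>
> To test $s_{\rm in}$ or $s_{\rm out}$, the verifier starts from $|0\rangle\Phi$ or $|J\rangle\Phi$ and performs the corresponding measurement. To test $s_j$, it starts from
> $$\big(|0\rangle|j\rangle G_j\Phi+|1\rangle|j+1\rangle\Phi\big)/\sqrt2$$
> and keeps the first qubit. It uses this qubit to check and erase the returned clock. It then applies $V_j$ on branch 0, and outputs 1 if the qubit is found in $|-\rangle$.

**Soundness.** Apply the prover's isometry to $|j\rangle\Phi$, and let $\phi_j$ be the component with clock $j$ and flag 1. The prover never touches $Y$, so starting from $|j\rangle G_j\Phi$ gives $G_j\phi_j$. The tests therefore have expectations $s_{\rm in}$, $s_{\rm out}$ and $s_j/4$. Lemma 3.1 applies.

**Completeness.** The bound on the reduced state gives a contraction $R_j$ from $Y'$ to the other registers with $R_j\Phi=\psi_j/\sqrt\kappa$. On clock $j$, the prover applies $R_j$ with flag 1, and completes it to an isometry with flag 0. The score is at least $0.98/\kappa$. ∎

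## 4 A quantum reduction relative to an oracle

### 4.1 The oracle

For $\ell\ge1$, put $N=4^\ell$ and $I=\{0,1\}^\ell\times[N]$. Elements of $I$ are called *rows*. Let $H$ be the $N\times N$ Hadamard matrix, with entries $\pm N^{-1/2}$.

For $z\in\{-1,0,1\}$, define a distribution $\nu_z$ on pairs $a,b\in\{\pm1\}^N$. Draw jointly Gaussian vectors $\zeta,\xi$, each standard, with $\mathbb E[\zeta_y\xi_x]=zH_{yx}$. Then draw all signs independently, with means $\mathbb E a_y=\frac12\sin\zeta_y$ and $\mathbb E b_x=\frac12\sin\xi_x$. Note that $\nu_0$ is uniform, and that $b$ is uniform under every $\nu_z$.

The random oracle $O$ contains the following tables.

- For each $m$, a set $A_m\subseteq\{0,1\}^m$. It is empty with probability $1/2$, and otherwise a uniform singleton.
- A table $B$ of uniform bits.
- For each $n$, a uniform permutation $f_n$ of $\{0,1\}^n$.
- For each $\ell$, *level $\ell$*. Draw a uniform permutation $g_i$ of $\{0,1\}^{60\ell}$ for each row $i$, and a pair $(a_e,b_e)\sim\nu_{z_e}$ for each $e\in\{0,1\}^\ell$. Write $a_i=a_e(y)$ for $i=(e,y)$. The level contains the $g_i$, the $b_e$, and

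$$D(i,\rho,x)=\begin{cases}a_i&\text{if }g_i(\rho)=f_{60\ell}(x),\\ 1&\text{otherwise.}\end{cases}$$

All draws are independent given the signs $z_e$. No inverse permutation is included. Addresses are tagged so that each is longer than its arguments. In particular, those of $A_m$, $f_n$ and level $\ell$ are longer than $m$, $n$ and $\ell$. We also place the bits of $B$ used by Fact 2.6 on input $1^m$ at addresses longer than $m$.

Set $z_e=1$ if $e$ encodes a machine, an input and a unary space bound such that the machine accepts within that space with oracle $O$. Otherwise set $z_e=-1$. Such a computation reads only addresses of length at most $|e|$, so the definition is a well-founded recursion.

Let $O^{(m)}$ be defined in the same way, except that $z_e=0$ whenever $|e|\ge m$.

### 4.2 The reduction

**Lemma 4.1.** *With probability 1, $z_e\,a_e^{\mathsf T}Hb_e/N\ge1/20$ for all but finitely many $e$.*

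*Proof.* Condition on $z=z_e$, so that $\zeta=zH\xi$. Standard normal variables with correlation $r$ satisfy $\mathbb E[\sin\zeta\sin\xi]=\exp(-1)\sinh r$. So the quantity has mean $\frac14\exp(-1)\sqrt N\sinh(N^{-1/2})>0.09$.

Let $\bar a,\bar b$ be the means of $a,b$ given the Gaussians. The conditional variance of $a^{\mathsf T}Hb$ is at most $\|H\bar a\|^2+\|H\bar b\|^2+N\le3N/2$. As a function of $\xi$, the conditional mean $\bar a^{\mathsf T}H\bar b$ has gradient of norm at most $\sqrt N/2$. By the Gaussian Poincaré inequality, its variance is at most $N/4$.

Chebyshev's inequality bounds the failure probability by $O(4^{-\ell})$. This is summable over all $e$, so the Borel–Cantelli lemma applies. ∎

> **Protocol 3** (one trial on input $e$).
> 1. Let $|b_e\rangle=N^{-1/2}\sum_xb_e(x)|x\rangle$. Prepare $\big(|0\rangle H|b_e\rangle+|1\rangle N^{-1/2}\sum_y|y\rangle\big)/\sqrt2$.
> 2. Measure the first qubit in the Hadamard basis to get $c=\pm1$. Measure the second register to get $y$, and put $i=(e,y)$.
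> 3. Choose $\rho$ uniformly and send $q=g_i(\rho)$ to the inverter.
> 4. On reply $x$, output $c\,D(i,\rho,x)$ if $f(x)=q$, and 0 otherwise.

*Proof of Theorem 1.2, item 2.* The outcome $(c,y)$ has probability $((Hb_e)_y+c)^2/4N$. Hence $\mathbb E[c\,a_i]=a_e^{\mathsf T}Hb_e/N$.

The query $q$ is uniform and independent of $(c,y)$. If the inverter succeeds with probability at least $1/p$, then $z_e$ times the output has mean at least $1/(20p)$. The sign of the sum of $O(p^2\ell)$ parallel trials thus equals $z_e$, except with probability $2^{-\ell}$.

Every $\mathsf{PSPACE}^O$ language many-one reduces to $\{e:z_e=1\}$. Padding avoids the exceptions in Lemma 4.1. ∎

With its measurements deferred, this is a uniform non-adaptive locally quantum reduction in the sense of [CHS20].

## 5 On quantum witnesses and locked bits

### 5.1 Finding many claws

Let $f,g_1,g_2,\dots$ be finitely many independent uniform permutations of a set of size $K$. A *query* adds the entry in a table cell to a register, where the cell may be chosen in superposition. A *claw test for row $i$* projects two registers onto the span of the states $|\rho,x\rangle$ with $g_i(\rho)=f(x)$.

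**Lemma 5.1.** *Let $K$ be large. Obtain $\Psi$ from a fixed unit vector by a fixed sequence of queries, claw tests, and contractions independent of the permutations. Suppose there are $d$ claw tests, for $d$ distinct rows, and that the number of queries plus $2d$ is at most $t\le K^{1/40}$. Then $\mathbb E\|\Psi\|^2\le8K^{-d/5}$.*

*Proof.* **Random functions.** First let each table be a uniform function into its own fixed set of $r\ge\sqrt K$ values. Keep the tables in superposition, with each cell $c$ in the uniform state $|+_c\rangle$. The squared norm of the joint final vector is $\mathbb E\|\Psi\|^2$.

Add a basis state $\bot$ to each cell. Put $\chi_c=|+_c\rangle-|\bot\rangle$ and $C_c=1-|\chi_c\rangle\langle\chi_c|$, the unitary that swaps $|+_c\rangle$ and $|\bot\rangle$. After conjugating by all the $C_c$:

- Every cell starts at $\bot$.
- A query becomes $C_cUC_c$, where $U$ is a unitary that is diagonal in the cell contents.
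- A claw test becomes $C_cC_{c'}EC_{c'}C_c$, where $E$ projects onto the two cells holding the same value other than $\bot$.

Here the algorithm's registers select $c$ and $c'$. At most $t$ cells ever differ from $\bot$, and at most $2t$ operators $C_c$ are applied.

Say that row $i$ *collides* if a cell of $g_i$ holds a value other than $\bot$ that some other cell also holds. Let $i_1,\dots,i_d$ be the tested rows in order, and put $\Lambda=K^{1/10}$. Let $W_j$ be the diagonal operator that multiplies by $\Lambda$ once for each colliding row among $i_{j+1},\dots,i_d$.

Fix all cells except $c$. Changing $c$ from $\bot$ to a value leaves $W_j$ unchanged, except for at most $t$ values. For those, it multiplies $W_j$ by a factor in $[1,\Lambda^2]$. Rescaling so that $W_j|\bot\rangle=|\bot\rangle$, we get

$$\|W_j\chi_c-\chi_c\|\le\Lambda^2\sqrt{t/r},\qquad\|W_j^{-1}\chi_c-\chi_c\|\le\sqrt{t/r}.$$

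Both $\chi_c$ and $W_j^{-1}\chi_c$ have norm at most $\sqrt2$. Therefore

$$\|W_jC_cW_j^{-1}\|\le1+3\Lambda^2\sqrt{t/r}.$$

All other operations commute with $W_j$. At the $j$-th test, row $i_j$ collides on the range of $E$, so $W_jE=\Lambda^{-1}W_{j-1}E$. Finally, $W_0$ fixes the initial vector and $W_d=1$. The final norm is therefore at most

$$\big(1+3\Lambda^2\sqrt{t/r}\big)^{2t}\Lambda^{-d}\le\exp(6K^{-1/80})\,\Lambda^{-d}\le2\Lambda^{-d}.$$

**Permutations.** For $r\le K$, draw each table independently as a uniform function into a uniformly random set of $r$ values. Prescribe the values of $k$ cells of one table, with $j$ of these values distinct. This event has probability

$$\frac{r(r-1)\cdots(r-j+1)}{r^k\,K(K-1)\cdots(K-j+1)}.$$

This is a polynomial in $1/r$ of degree at most $k$. Its value at 0 is the corresponding probability for a uniform permutation.

Now $\|\Psi\|^2$ is a linear combination of indicators of assignments to at most $2t$ cells. So its expectation is $P(1/r)$ for a polynomial $P$ of degree at most $2t$, and we must bound $P(0)$.

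Put $r_0=\lceil\sqrt K\rceil$. The first part gives $0\le P(1/r)\le4K^{-d/5}$ for $r_0\le r\le K$. Every point of $[0,1/r_0]$ is within $1/K$ of such a point $1/r$. By Fact 2.3, on this interval,

$$\max|P|\le4K^{-d/5}+(8t^2r_0/K)\max|P|.$$

The last coefficient is at most $1/2$, which proves the lemma. ∎

### 5.2 From witnesses to certificates

For the rest of Section 5, fix a large $\ell$. Let $\omega=(f_{60\ell},(g_i)_{i\in I})$, and let $u=(a,b)$ collect all the signs of level $\ell$. The coordinates of $a$ are indexed by $I$, and those of $b$ by a disjoint copy $I'$. The parts of the oracle other than level $\ell$ and $f_{60\ell}$ are fixed arbitrarily. For fixed $u$, an oracle query can be simulated with $O(1)$ queries to $\omega$.

Put $\varepsilon=2^{-\ell/10}$ and $d=\lceil1/\varepsilon\rceil$. Consider a verifier with $1\le T\le1/\varepsilon$ queries and $w\le1/\varepsilon$ witness qubits. Let $M(u)$ be its acceptance operator, with largest eigenvalue $\lambda(u)$. We suppress the dependence on $\omega$.

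Let $J_t(u)$ map the witness to the state just before query $t$. Let $P_i$ project onto the addresses $(i,\rho,x)$ of $D$ with $g_i(\rho)=f(x)$. For $S\subseteq I$, define

$$Q_{i,t}=J_t^\dagger P_iJ_t,\qquad Q_{\bar S}=\sum_{i\notin S}\sum_tQ_{i,t}.$$

Then $0\preceq Q_{\bar S}\preceq T$. Let $u_S$ be $u$ with $a_i$ set to 1 for all $i\notin S$, and put

$$v_S(u)=\lambda_{\max}\Big(M(u_S)-\frac T\varepsilon Q_{\bar S}(u_S)\Big),\qquad F(u)=\max_{|S|\le d}v_S(u).$$

**Lemma 5.2.** *For every $u$, $\ \mathbb E_\omega|F(u)-\lambda(u)|\le4\varepsilon$.*

*Proof.* **Upper bound on $F$.** Let $\psi$ be a unit witness, and put $q=\langle\psi|Q_{\bar S}(u_S)|\psi\rangle$. By Fact 2.2, its acceptance probabilities under $u$ and $u_S$ differ by at most $2\sqrt{Tq}\le\varepsilon+Tq/\varepsilon$. Hence $F\le\lambda+\varepsilon$. Also $F\ge-T^2/\varepsilon\ge-\varepsilon^{-3}$.

**A sufficient condition.** Put $\eta=\varepsilon^2/(10T^3)$. Call $(S,\psi)$ *good* if $|S|\le d$, $\psi$ is a unit vector, and

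$$\langle\psi|M(u)|\psi\rangle\ge\lambda-\varepsilon,\qquad\langle\psi|Q_{\bar S}(u)|\psi\rangle\le\eta.$$

For a good pair, the runs under $u$ and $u_S$ stay within distance $2\sqrt{T\eta}\le\varepsilon$. So

$$\langle\psi|Q_{\bar S}(u_S)|\psi\rangle\le2\eta+8T^2\eta\le10T^2\eta,$$

and $v_S\ge\lambda-3\varepsilon$. We show that a good pair exists except with probability $2^{-\ell}$. This suffices, since $2^{-\ell}(1+\varepsilon^{-3})\le\varepsilon$.

**Extracting claws.** Suppose there is no good pair. Write $M=M(u)$, and take all $Q_{i,t}$ at $u$. Let $\theta_0$ be the largest multiple of $\varepsilon/2$ not exceeding $\lambda$. Put $\theta_j=\theta_0-j\varepsilon/(2d)$, so that $\theta_d\ge\lambda-\varepsilon$.

With $k=\lceil40d^3\ell/\varepsilon^2\rceil$, define the polynomials

$$p_j(s)=\Pr\big[\mathrm{Bin}(k,s)\ge k(\theta_{j-1}+\theta_j)/2\big].$$

Let $\tilde p_j(s)$ equal 1 for $s\ge\theta_{j-1}$, equal 0 for $s<\theta_j$, and equal $p_j(s)$ in between. Hoeffding's inequality gives $|\tilde p_j-p_j|\le\exp(-5d\ell)$ on $[0,1]$.

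Let $\psi_0$ be a top eigenvector of $M$. Suppose that the unit vector $\psi_{j-1}$ is supported on eigenvalues at least $\theta_{j-1}$. The pair $(\{i_1,\dots,i_{j-1}\},\psi_{j-1})$ is not good. So there are a new row $i_j$ and a time $t_j$ with

$$\langle\psi_{j-1}|Q_{i_j,t_j}|\psi_{j-1}\rangle\ge\frac{\eta}{T|I|}\ge2^{-4\ell}.$$

Since $\tilde p_j(M)$ fixes $\psi_{j-1}$, the vector $\tilde p_j(M)Q_{i_j,t_j}\psi_{j-1}$ has overlap at least $2^{-4\ell}$ with $\psi_{j-1}$. Normalize it to get $\psi_j$, which is supported on eigenvalues at least $\theta_j$.

After $d$ steps, replace each $\tilde p_j$ by $p_j$. This changes the product by at most $d\exp(-5d\ell)$, so

$$\Xi=p_d(M)Q_{i_d,t_d}\cdots p_1(M)Q_{i_1,t_1}\quad\text{satisfies}\quad\|\Xi\|\ge\tfrac12\,2^{-4\ell d}.\tag{1}$$

**The union bound.** Fix $\theta_0$, the distinct rows and the times in advance. There are at most $(2/\varepsilon+1)(T2^{3\ell})^d$ choices.

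By Fact 2.4, $\Xi$ is then a sequence as in Lemma 5.1, with $K=2^{60\ell}$. It has $d$ claw tests and $O(dkT)=O(\ell2^{0.7\ell})$ queries, well below $K^{1/40}$. Summing over a basis of witnesses gives

$$\mathbb E\|\Xi\|^2\le2^w\cdot8\cdot2^{-12\ell d}.$$

Since $w\le d$, the probability that (1) holds for some choice is at most

$$32(2/\varepsilon+1)\,2^w\,(T2^{-\ell})^d\le2^{-\ell}.\qquad∎$$

### 5.3 Certificates cannot detect Forrelation

For a function $F$ of $u$, define

$$\Delta(F)=\max_{\bar u\in[-1/2,1/2]^{I\cup I'}}\ \sum_{i\in I,\,x\in I'}|\partial_i\partial_xF(\bar u)|.$$

**Lemma 5.3.** *Let $v_S$, for $|S|\le d$, be any functions such that $v_S$ does not depend on $a_i$ for $i\notin S$. Suppose that*

$$\sum_{x\in I'}\big(v_S(u)-v_S(u^x)\big)^+\le\sigma\quad\text{for all }S,u.\tag{2}$$

*Then $\Delta(\max_Sv_S)\le52d\sigma$.*

*Proof.* Put $Z=\sum_S\exp(\beta v_S)$. It suffices to bound $\Delta(\beta^{-1}\log Z)$ and let $\beta\to\infty$.

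Split $Z=Z_i^{\rm in}+Z_i^{\rm out}$ according to whether $i\in S$. Put $\pi_i=Z_i^{\rm in}/Z$ and $h_i=\log(Z/Z_i^{\rm out})$. Then $\sum_i\pi_i\le d$.

The sum $Z_i^{\rm out}$ does not depend on $a_i$, so $\partial_i\log Z=\partial_ih_i$. Under $u\sim\bar u$, each setting of two coordinates has probability at least $1/16$. Hence

$$|\partial_i\partial_x\log Z(\bar u)|\le4\,\mathbb E\big(h_i(u)-h_i(u^x)\big)^+.\tag{3}$$

Draw $S$ with probability proportional to $\exp(\beta v_S(u))$, and let $\delta_x(u)$ be the expectation of $(v_S(u)-v_S(u^x))^+$. Let $\delta^{\rm in}_{i,x}$ and $\delta^{\rm out}_{i,x}$ be the same expectation conditioned on $i\in S$ and on $i\notin S$. By (2), each of the three sums over $x$ to at most $\sigma$. Jensen's inequality gives

$$\log Z_i^{\rm in}(u)-\log Z_i^{\rm in}(u^x)\le\beta\,\delta^{\rm in}_{i,x}(u),$$

and likewise for "out".

Now $h_i$ is the convex function $\log(1+\exp(\cdot))$ of $\log Z_i^{\rm in}-\log Z_i^{\rm out}$, with derivative $\pi_i$. Therefore

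$$\big(h_i(u)-h_i(u^x)\big)^+\le\beta\,\pi_i(u)\big(\delta^{\rm in}_{i,x}(u)+\delta^{\rm out}_{i,x}(u^x)\big).\tag{4}$$

We have $\sum_{i,x}\pi_i(u)\delta^{\rm in}_{i,x}(u)\le d\sigma$. For the other term, flipping one coordinate changes the probability of $u$ by a factor of at most 3. So

$$\mathbb E\big[\pi_i(u)\delta^{\rm out}_{i,x}(u^x)\big]\le3\,\mathbb E\big[\pi_i(u^x)\delta^{\rm out}_{i,x}(u)\big].$$

We sum the expression inside the right-hand expectation in two parts.

- If $\pi_i(u)\le1/2$, then $\delta^{\rm out}_{i,x}(u)\le2\delta_x(u)$. These rows contribute at most $\sum_x2\delta_x(u)\sum_i\pi_i(u^x)\le2d\sigma$.
- There are at most $2d$ other rows, and each contributes at most $\sigma$.

Thus the expectations of (4) sum to at most $13\beta d\sigma$. Together with (3), this proves the lemma. ∎

For $z=(z_e)_{e\in\{0,1\}^\ell}$, let $\mu_z=\prod_e\nu_{z_e}$. Let $\mu_0$ be uniform.

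**Lemma 5.4.** *For every $F$ and $z$, $\ |\mathbb E_{\mu_z}F-\mathbb E_{\mu_0}F|\le\Delta(F)/(4\sqrt N)$.*

*Proof.* Multiply the cross-covariances $z_eH_{yx}$ by $\tau\in[0,1]$. The expectation of $F$ is then $\mathbb E\,\Theta(\zeta,\xi)$, where $\Theta=F(\frac12\sin\zeta,\frac12\sin\xi)$. By the Gaussian interpolation formula, its derivative in $\tau$ is

$$\sum_{e,y,x}z_eH_{yx}\,\mathbb E\big[\partial_{\zeta_{e,y}}\partial_{\xi_{e,x}}\Theta\big].$$

By the chain rule, this has absolute value at most $\Delta(F)/(4\sqrt N)$. ∎

Call a function $\mathrm{val}$ of finitely many oracle bits an *$\ell$-small test* if it has one of three forms.

- **Witness test:** the optimal acceptance probability of a verifier with $T,w\le2^{\ell/10}$, possibly averaged over public coins.
- **Distance test:** the trace distance between the outputs of two circuits with $T\le2^{\ell/10}$ queries.
- **Circuit test:** the $\pm1$ output of a depth-$k$, size-$s$ circuit with $(c_0\log s)^{2k}\le2^{\ell/2}$.

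**Proposition 5.5.** *For large $\ell$, every $\ell$-small test and every $z$ satisfy*

$$\big|\mathbb E_{\omega,\,u\sim\mu_z}\mathrm{val}-\mathbb E_{\omega,\,u\sim\mu_0}\mathrm{val}\big|\le9\varepsilon.$$

*Proof.* **Witness tests.** Fix the coins. We check (2) for the functions $v_S$ of Section 5.2.

Fix $\omega,u$ and a top eigenvector defining $v_S(u)$. Its quadratic form is a polynomial $p(b)$ of degree at most $2T$, bounded by $T^2/\varepsilon$ in absolute value. Moreover, $v_S(u)-v_S(u^x)\le p(b)-p(b^x)$.

Flip each coordinate $x$ with $p(b)>p(b^x)$ independently with probability $s$. The expectation of $p$ is a polynomial in $s\in[0,1]$ of degree at most $2T$, with the same bound. Its derivative at 0 is $-\sum_x(p(b)-p(b^x))^+$. Fact 2.3 gives (2) with $\sigma=8T^4/\varepsilon$.

By Lemmas 5.3 and 5.4, the two expectations of $F$ differ by at most $13d\sigma/\sqrt N=O(2^{-0.4\ell})\le\varepsilon$. Applying Lemma 5.2 under each distribution adds $8\varepsilon$.

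**Distance tests.** By Lemma 5.1 with one claw test, each circuit queries claws with total expected probability at most $8T|I|2^{-12\ell}\le2^{-8\ell}$. By Fact 2.2, replacing $u$ by $u_\emptyset$ changes the value by $O(2^{-3\ell})$ in expectation. The value then depends only on $\omega$ and $b$, whose distribution does not depend on $z$.

**Circuit tests.** Fix $\omega$. Each oracle bit is now a constant or a coordinate of $u$. For $\bar u\in[-1/2,1/2]^{I\cup I'}$, fix each coordinate with probability $1/2$, to a sign with mean $2\bar u_j$. Then $\partial_i\partial_x\mathrm{val}(\bar u)$ is four times the expected $\{i,x\}$ Fourier coefficient of the restricted circuit. Fact 2.5 gives $\Delta(\mathrm{val})\le4\cdot2^{\ell/2}$, and Lemma 5.4 applies. ∎

## 6 Oracle separation of coNP from QAM and QSZK

**Lemma 6.1.** *Let $\mathrm{val}$ be an $m$-small test, with $m$ large. Let $\Gamma\in[-1,1]$ be a function of $A$, $B$ and the oracle bits at addresses of length at most $m$. Then $\mathbb E[\Gamma\cdot\mathrm{val}]$ differs by $O(2^{-m/10})$ between $O$ and $O^{(m)}$.*

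*Proof.* For $\ell\ge m$, compare $O^{(\ell+1)}$ with $O^{(\ell)}$. Condition on all ingredients except the $\omega$ and $u$ of level $\ell$. They have the same distribution in both oracles, and they determine $\Gamma$ and the signs $z$ of level $\ell$.

They are also independent of $\omega$. Indeed, the signs of levels up to $\ell$ depend only on addresses of length at most $\ell$, and higher levels have sign 0.

Proposition 5.5 bounds the difference by $9\cdot2^{-\ell/10}$. Sum over $\ell\ge m$. The test reads finitely many addresses, so it cannot distinguish $O$ from $O^{(\ell)}$ once $\ell$ is large. ∎

*Proof of Theorem 1.2.* Item 2 holds with probability 1 by Section 4. We show the same for items 1 and 3. There are countably many machines, so it suffices to treat one at a time.

**One-wayness.** The probability that a polynomial-time algorithm inverts $f_n$ is an $n$-small witness test with $w=0$, for large $n$.

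In $O^{(n)}$, no sign depends on $f_n$. So, with the other ingredients fixed, each oracle query can be simulated with $O(1)$ forward queries to $f_n$. The challenge is distributed as $g(0)$ for a fresh uniform permutation $g$, and success is a claw test. Lemma 5.1 bounds the expected success probability by $8\cdot2^{-n/5}$.

By Lemma 6.1, the expected success probability under $O$ is $O(2^{-n/10})$. The Borel–Cantelli lemma shows that, almost surely, it is below $2^{-n/20}$ for all large $n$.

**A common step.** Suppose a machine decides one of the target languages below with positive probability over $O$. By martingale convergence, there is an event $\mathcal G$, determined by finitely many oracle bits, with $\Pr[\mathcal G]>0$, conditioned on which the machine is correct on all inputs with probability at least $0.99$. We take $m$ large, so that $\mathcal G$ involves only addresses shorter than $m$.

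**QAM and QSZK.** The target is $\{1^m:A_m=\emptyset\}\in\mathsf{coNP}^O$. Let $\mathrm{val}$ be the machine's witness test or distance test on $1^m$. Let $\Gamma=1_{\mathcal G}$ if $A_m$ is empty, and $\Gamma=-1_{\mathcal G}$ otherwise. Since $\mathcal G$ is independent of $A_m$, under $O$ we have

$$\mathbb E[\Gamma\cdot\mathrm{val}]\ge\tfrac12\Pr[\mathcal G]\big(0.98\cdot\tfrac23-\tfrac13-0.02\big)=0.15\Pr[\mathcal G].$$

In $O^{(m)}$, the set $A_m$ is independent of the rest of the oracle. Fix the rest. For a witness test, also fix the coins and the optimal witness for $A_m=\emptyset$. By Fact 2.2, inserting a uniform element into $A_m$ lowers the value by $O(T2^{-m/2})$ on average. So $\mathbb E[\Gamma\cdot\mathrm{val}]\le o(1)$ under $O^{(m)}$. This contradicts Lemma 6.1.

**The polynomial hierarchy.** The target is $S_{k+3}$, and the machine is a $\Sigma_k$ machine. On input $1^m$, it is a circuit of depth at most $k+2$ and size $2^{\mathrm{poly}(m)}$ in the oracle bits [FSS84]. Let $\mathrm{val}$ be this circuit, and let $\Gamma$ be $1_{\mathcal G}$ times the correct $\pm1$ answer.

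Under $O$, we have $\mathbb E[\Gamma\cdot\mathrm{val}]\ge0.98\Pr[\mathcal G]$. In $O^{(m)}$, the inputs of the Sipser formula are independent of all other oracle bits, so Fact 2.6 bounds this expectation by $o(1)$. This again contradicts Lemma 6.1. Hence $\mathsf{PH}^O\ne\Sigma_k^O$ for every $k$. ∎

**Corollary 6.2.** *Relative to $O$, one-way permutations can be based on NP-hardness by a quantum reduction. No classical randomized reduction, even an adaptive and non-uniform one, reduces an NP-hard problem to inverting any polynomial-time permutation.*

*Proof.* The first claim is Theorem 1.2. A classical reduction would give $\mathsf{coNP}\subseteq\mathsf{NP}/\mathrm{poly}$ by Brassard's argument, and hence a collapse of the hierarchy [Yap83]. Both steps relativize. ∎

**Corollary 6.3.** *Relative to $O$, two-message proofs with a quantum verifier and classical messages are not contained in QAM.*

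*Proof.* The verifier runs Protocol 3 in parallel with the prover as inverter, and rejects if any preimage is wrong. This decides every language in $\mathsf{PSPACE}^O$, including the coNP language above. ∎
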